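\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[A short proof of the hard sphere density bound]{A short proof of the density bound for\\ the hard sphere model in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jenssen, Joos and Perkins that the hard sphere model on a bounded region of $\R^d$, with spheres of volume $1$ and fugacity at least $3^{-d/2}$, has expected packing density at least $(1+o_d(1))\log(2/\sqrt3)\,d\cdot 2^{-d}$. Earlier proofs require a lower bound on the density of the model inside a random subset of a ball. We replace that step by a count of triangles that holds for each individual configuration. This gives a single inequality for the density, valid in every dimension and at every fugacity, from which the theorem follows with an explicit error term. We also give short derivations of the accompanying bounds on the pressure and the entropy.
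\end{abstract}

\maketitle

\section{Random sphere packings in high dimensions}
\label{sec:intro}

Let $\theta(d)$ be the largest proportion of $\R^d$ that can be filled by congruent balls with disjoint interiors. Any packing to which no ball can be added shows that $\theta(d)\ge 2^{-d}$. Rogers~\cite{Rogers} gained a factor of order $d$, and the constant was later raised by several authors, among them Ball~\cite{Ball} and Venkatesh~\cite{Venkatesh}. More recently, Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} reached the order $d\log d\cdot 2^{-d}$, and Klartag~\cite{Klartag} the order $d^2\cdot2^{-d}$. Gargava, Gr\"obner and Simkin~\cite{GGS}, extending work of Abuya, Gargava and Zhao~\cite{AGZ}, have added a further factor of $\log\log d$. The known upper bounds, such as that of Kabatiansky and Levenshtein~\cite{KL}, are exponentially larger.

A separate question is how dense a \emph{typical} packing is. The standard way to make it precise is the hard sphere model, a Poisson process of intensity $\lam$ conditioned to be the set of centers of a packing. Jenssen, Joos and Perkins~\cite{JJP} proved that for spheres of volume $1$ and $\lam\ge 3^{-d/2}$, its expected density is at least $(1+o_d(1))\log(2/\sqrt3)\,d\cdot2^{-d}$. They deduced that packings of this density are abundant, in the sense of entropy. Gil Fern\'andez, Kim, Liu and Pikhurko~\cite{GKLP} later improved the constant to $\log\sqrt2$ at larger fugacities, around $2^{-d/2}$ and above.

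Here we give a simpler proof of the theorem of~\cite{JJP}. We show that the expected density $\alpha$ always satisfies
\begin{equation}
\label{eq:key}
\alpha\ \ge\ \lam\exp\!\big(-2^d\alpha\,(1+2\cdot 3^{d/2}\lam)\big).
\end{equation}
When $3^{d/2}\lam$ is small, this is essentially the mean-field relation $\alpha=\lam e^{-2^d\alpha}$ turned into an inequality, and the theorem can be read off from it.

The framework comes from~\cite{JJP}, and before that from the work of Davies, Jenssen, Perkins and Roberts~\cite{DJPR} on independent sets in triangle-free graphs. One bounds the probability that a new sphere fits at a point $v$ in terms of the volume of a set $T_v$, the part of the neighborhood of $v$ that is not blocked from outside. In a triangle-free graph every point of $T_v$ is entirely unblocked, and this makes the argument of~\cite{DJPR} very short. In $\R^d$ there are triangles, and the proofs in~\cite{JJP,GKLP} deal with them by analyzing a second hard sphere model, on $T_v$ itself. Our observation is that the second model is unnecessary. A blocked point of $T_v$ forms a triangle with $v$ and a center of the packing, so all such points can be charged to the centers at once. The only geometry needed is the measure of the set of triangles at one vertex, a quantity whose discrete counterpart was used by Krivelevich, Litsyn and Vardy~\cite{KLV} to bound $\theta(d)$.

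Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:density} proves the main one, Theorem~\ref{thm:main}, from first principles and compares the proof with earlier ones. Section~\ref{sec:entropy} treats the pressure and the entropy.

Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $o_d(1)$ denotes a quantity tending to $0$ as $d\to\infty$.

\section{The hard sphere model}
\label{sec:model}

Let $r$ be the radius of a ball of volume $1$ in $\R^d$, and let $B(v)$ be the closed ball of radius $2r$ about $v$, so that $\vol(B(v))=2^d$. Call $u$ and $v$ \emph{adjacent} if $\|u-v\|\le 2r$. A finite set is a \emph{packing} if no two of its points are adjacent.

Throughout, $S\subset\R^d$ is a bounded measurable set of volume $V>0$. The \emph{hard sphere model} on $S$ at fugacity $\lam>0$ is the random set $X$ obtained by conditioning a Poisson process of intensity $\lam$ on $S$ to be a packing. Let $p_k=p_k(S)$ be the probability that $k$ independent uniform points of $S$ form a packing. Thus $p_0=p_1=1$, and $p_k=0$ for large $k$. Then
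\begin{equation}
\label{eq:law}
\pr[|X|=k]=\frac{(\lam V)^k\,p_k}{k!\,Z_S(\lam)},
\qquad\text{where}\qquad
Z_S(\lam)=\sum_{k\ge0}\frac{(\lam V)^k\,p_k}{k!}.
\end{equation}
Given $|X|=k$, the set $X$ consists of $k$ independent uniform points conditioned to form a packing.

The \emph{expected packing density} is $\alpha_S(\lam)=\E|X|/V$. Applying $\lam\frac{d}{d\lam}$ to $\log Z_S(\lam)$ once and then twice gives the standard identities
\begin{equation}
\label{eq:deriv}
\lam\,(\log Z_S(\lam))'=V\alpha_S(\lam),
\qquad
\lam V\alpha_S'(\lam)=\var|X|\ge0.
\end{equation}
In particular, $\alpha_S(\lam)$ is nondecreasing in $\lam$.

\begin{theorem}
\label{thm:main}
For every $d\ge1$, every bounded measurable $S\subset\R^d$ of positive volume, and every $\lam\ge d^{-1}3^{-d/2}$,
\[
\alpha_S(\lam)\ \ge\ \alpha_d:=\frac{d\log(2/\sqrt3)-2\log d}{2^d}.
\]
\end{theorem}

The range includes all $\lam\ge3^{-d/2}$, and $\alpha_d=(1+o_d(1))\log(2/\sqrt3)\,d\cdot2^{-d}$ depends on neither $S$ nor $\lam$. So Theorem~\ref{thm:main} contains the main theorem of Jenssen, Joos and Perkins~\cite[Theorem~2]{JJP}.

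By Theorem~\ref{thm:main}, a cube of side $\ell$ contains a packing with at least $\alpha_d\ell^d$ points. Repeating it with period $\ell+2r$ in each coordinate and letting $\ell\to\infty$ gives the following.

\begin{cor}
$\theta(d)\ge\alpha_d$.
\end{cor}

Let $S_n$ be a ball of volume $n$. The \emph{pressure} and the \emph{entropy density} are
\[
g_d(\lam)=\liminf_{n\to\infty}\frac{\log Z_{S_n}(\lam)}{n},
\qquad
f_d(\alpha)=\liminf_{n\to\infty}\frac{\log p_{\lfloor\alpha n\rfloor}(S_n)}{\alpha n}.
\]
For $\lam>0$ and $0<\alpha<\theta(d)$ these are in fact limits, but we do not need this. The next two statements recover Theorems~4 and~5 of~\cite{JJP}.

\begin{theorem}
\label{thm:pressure}
Fix $c$ with $\frac12\log3\le c<\log2$. For all sufficiently large $d$,
\[
g_d(e^{-cd})\ \ge\ \frac{\big((\log2-c)\,d-2\log d\big)^2}{2^{d+1}}.
\]
\end{theorem}

\begin{theorem}
\label{thm:entropy}
For all sufficiently large $d$, we have $f_d(\alpha_d)\ge-d\log(2/\sqrt3)$.
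\end{theorem}

\section{A lower bound on the expected density}
\label{sec:density}

For a finite set $X\subset S$ and a point $v\in S$, define
\[
F=S\setminus\bigcup_{x\in X}B(x),
\qquad
T_v=\big(S\cap B(v)\big)\setminus\bigcup_{x\in X\setminus B(v)}B(x).
\]
Thus $F$ is the set of \emph{free} points, where a center could be added. The set $T_v$ consists of the points of $S\cap B(v)$ that would be free if the centers in $B(v)$ were erased. We first prove two basic properties of the model, both of which also underlie~\cite{JJP}.

\begin{lemma}
\label{lem:basic}
In the hard sphere model on $S$ at fugacity $\lam$,
\begin{enumerate}
\item[(a)] $\E|X|=\lam\,\E\vol(F)$;
\item[(b)] $\pr[v\in F]\ge\E\,e^{-\lam\vol(T_v)}$ for every $v\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A further uniform point extends a packing with probability $\vol(F)/V$. Hence $p_{k+1}=p_k\,\E[\vol(F)/V\mid |X|=k]$ whenever $p_k>0$. By~\eqref{eq:law},
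\[
(k+1)\,\pr[|X|=k+1]=\lam\,\E\big[\vol(F)\,\mathbf 1_{|X|=k}\big],
\]
where both sides vanish if $p_k=0$. Now sum over $k\ge0$.

(b) The parts of a Poisson process inside and outside $B(v)$ are independent. So, given $X\setminus B(v)$, the set $X\cap B(v)$ is a Poisson process of intensity $\lam$ on $T_v$ conditioned to be a packing. Without the conditioning it would be empty with probability $e^{-\lam\vol(T_v)}$. The empty set is a packing, so the conditioning can only raise this probability. Finally, $X\cap B(v)$ is empty exactly when $v\in F$.
\end{proof}

The new step is the following count, which involves no randomness.

\begin{lemma}
\label{lem:count}
For every finite set $X\subset S$,
\[
\int_S\vol(T_v)\,dv\ \le\ 2^d\big(\vol(F)+2\cdot3^{d/2}\,|X|\big).
\]
\end{lemma}

\begin{proof}
The integral is the measure of the set of pairs $(u,v)\in S^2$ with $u\in T_v$. All these pairs are adjacent, so those with $u\in F$ have measure at most $2^d\vol(F)$.

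If $u\in T_v\setminus F$, then $u$ is adjacent to some $x\in X$, and the definition of $T_v$ forces $x\in B(v)$. Thus $x,u,v$ are pairwise adjacent. It remains to show that, for a fixed $x$, the pairs $(u,v)$ forming such a triangle with $x$ have measure at most $2\cdot2^d\cdot3^{d/2}$.

Translate so that $x=0$. By symmetry we may assume $\|v\|\le\|u\|$, at the cost of a factor $2$. The parallelogram law then gives
\[
\|2v-u\|^2=2\|v\|^2+2\|v-u\|^2-\|u\|^2\le\|u\|^2+2\|v-u\|^2\le12r^2.
\]
So $u$ lies in $B(0)$, of volume $2^d$, and $v$ lies in the ball of radius $\sqrt3\,r$ about $u/2$, of volume $3^{d/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lam>0$ be arbitrary and write $\alpha=\alpha_S(\lam)$. By Lemma~\ref{lem:basic} and Jensen's inequality,
\[
\frac{\alpha}{\lam}=\frac1V\int_S\pr[v\in F]\,dv
\ \ge\ \exp\Big(-\frac{\lam}{V}\,\E\int_S\vol(T_v)\,dv\Big).
\]
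Since $\lam\,\E\vol(F)=\E|X|=\alpha V$, Lemma~\ref{lem:count} bounds the right side below by
\[
\exp\!\big(-2^d\alpha\,(1+2\cdot3^{d/2}\lam)\big).
\]
This proves~\eqref{eq:key}.

Now let $\lam\le d^{-1}3^{-d/2}$ and put $L=\log(2^d\lam/d)$, so that $L\le d\log(2/\sqrt3)<d/4$. If $2^d\alpha<L$, then~\eqref{eq:key} gives
\[
2^d\alpha\ \ge\ 2^d\lam\,e^{-(1+2/d)L}=d\,e^{-2L/d}>d\,e^{-1/2}>L,
\]
a contradiction. Therefore
\begin{equation}
\label{eq:small}
\alpha_S(\lam)\ \ge\ 2^{-d}\log(2^d\lam/d)
\qquad\text{for }0<\lam\le d^{-1}3^{-d/2}.
\end{equation}
At $\lam=d^{-1}3^{-d/2}$ the right side equals $\alpha_d$, and monotonicity in $\lam$ completes the proof.
\end{proof}

\subsection{Comparison with earlier proofs}

The proof in~\cite{JJP} plays two lower bounds on $\alpha$ against each other. The first is $\lam\,\E[1/Z_{T_v}(\lam)]$, with $v$ uniform in $S$; we keep it in the weaker form of Lemma~\ref{lem:basic}. The second is $2^{-d}\,\E[\vol(T_v)\,\alpha_{T_v}(\lam)]$, and most of the work goes into estimating it. The sampling experiment is run a second time inside $T_v$. This calls for a bound on the average degree of an arbitrary measurable subset of a ball. The outcome is then converted into a statement about $\log Z_{T_v}(\lam)$, and the two bounds are balanced using the Lambert $W$ function.

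The proof above has no second bound, and so it needs none of these steps. It never estimates the density of the model on $T_v$, and its geometric input concerns one fixed set of triangles. In bounding the measure of that set we borrowed the device of ordering $u$ and $v$ by norm from~\cite[Lemma~10]{JJP}. The parallelogram law takes the place of the optimization over intersections of balls carried out there. Uniform convexity plays a related role in the work of Xie and Ge~\cite{XG} on superballs.

Gil Fern\'andez, Kim, Liu and Pikhurko~\cite{GKLP} start from the same two lower bounds and estimate the second with the help of the Riesz rearrangement inequality. This yields their better constant at larger fugacities, which our argument does not recover. For graphs, Davies, de Joannis de Verclos, Kang and Pirot~\cite{DJKP} do work from a bound on the number of triangles at each vertex. They too use it to analyze a second model inside the neighborhood, which is the step that Lemma~\ref{lem:count} removes.

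\section{Lower bounds on the pressure and the entropy}
\label{sec:entropy}

As in~\cite{JJP}, the pressure is bounded by integrating the density.

\begin{proof}[Proof of Theorem~\ref{thm:pressure}]
Let $\lam=e^{-cd}/d$. For large $d$ we have $d\,2^{-d}\le\lam\le d^{-1}3^{-d/2}$. By~\eqref{eq:deriv} and~\eqref{eq:small}, for every $S$,
\[
\frac{\log Z_S(e^{-cd})}{V}
=\int_0^{e^{-cd}}\alpha_S(t)\,\frac{dt}{t}
\ \ge\ 2^{-d}\int_{d2^{-d}}^{\lam}\log(2^dt/d)\,\frac{dt}{t}
=\frac{\log^2(2^d\lam/d)}{2^{d+1}}.
\]
Since $\log(2^d\lam/d)=(\log2-c)\,d-2\log d$, the theorem follows.
\end{proof}

The entropy bound is obtained in~\cite{JJP} by choosing a fugacity at which $|X|$ is concentrated. We use instead the Loomis--Whitney inequality~\cite{LW}, in its form for product measures~\cite{Finner}. It states that if $Y_1,\dots,Y_k$ are independent, $k\ge2$, and each event $A_i$ is determined by the variables other than $Y_i$, then
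\[
\pr[A_1\cap\dots\cap A_k]^{\,k-1}\le\pr[A_1]\cdots\pr[A_k].
\]

\begin{lemma}
\label{lem:canonical}
If $m$ is an integer with $1\le m\le V\alpha_S(\lam)$, then $p_m^{1/m}\ge m/(\lam V)$.
\end{lemma}

\begin{proof}
If $k$ points form a packing, then so do any $k-1$ of them. The Loomis--Whitney inequality therefore gives $p_k^{k-1}\le p_{k-1}^k$, so $p_k^{1/k}$ is nonincreasing for $k\ge1$. With $q=p_m^{1/m}$, it follows that $(k-m)p_k\le(k-m)q^k$ for all $k\ge0$. Since $\E|X|\ge m$, we obtain from~\eqref{eq:law} that
\[
0\le\sum_{k\ge0}(k-m)\frac{(\lam V)^kp_k}{k!}
\le\sum_{k\ge0}(k-m)\frac{(\lam Vq)^k}{k!}
=(\lam Vq-m)\,e^{\lam Vq}.
\]
Hence $q\ge m/(\lam V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Take $d$ large enough that $2^d\alpha_d\ge1$, and let $\lam=3^{-d/2}$. By Theorem~\ref{thm:main}, Lemma~\ref{lem:canonical} applies with $S=S_n$ and $m=\lfloor\alpha_dn\rfloor$ for all large $n$. Letting $n\to\infty$ gives
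\[
f_d(\alpha_d)\ \ge\ \log(\alpha_d/\lam)\ \ge\ \log\big(2^{-d}3^{d/2}\big)=-d\log(2/\sqrt3).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ}
E.~B. Abuya, N.~Gargava, and Y.~Zhao.
\newblock Stochastically evolving ellipsoids with symmetries.
\newblock arXiv:2606.05105, 2026.

\bibitem{Ball}
K.~Ball.
\newblock A lower bound for the optimal density of lattice packings.
\newblock {\em Internat. Math. Res. Notices}, 1992(10):217--221, 1992.

\bibitem{CJMS}
M.~Campos, M.~Jenssen, M.~Michelen, and J.~Sahasrabudhe.
\newblock A new lower bound for sphere packing.
\newblock arXiv:2312.10026, 2023.

\bibitem{DJPR}
E.~Davies, M.~Jenssen, W.~Perkins, and B.~Roberts.
\newblock On the average size of independent sets in triangle-free graphs.
\newblock {\em Proc. Amer. Math. Soc.}, 146:111--124, 2018.

\bibitem{DJKP}
E.~Davies, R.~de~Joannis~de~Verclos, R.~J. Kang, and F.~Pirot.
\newblock Occupancy fraction, fractional colouring, and triangle fraction.
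\newblock {\em J. Graph Theory}, 97(4):557--568, 2021.

\bibitem{Finner}
H.~Finner.
\newblock A generalization of H\"older's inequality and some probability inequalities.
\newblock {\em Ann. Probab.}, 20:1893--1901, 1992.

\bibitem{GGS}
N.~Gargava, M.~Gr\"obner, and M.~Simkin.
\newblock A cyclotomic gluing construction for lattice sphere packings.
\newblock arXiv:2610.12619, 2026.

\bibitem{GKLP}
I.~Gil~Fern\'andez, J.~Kim, H.~Liu, and O.~Pikhurko.
\newblock New lower bounds on kissing numbers and spherical codes in high dimensions.
\newblock arXiv:2111.01255, 2021.

\bibitem{JJP}
M.~Jenssen, F.~Joos, and W.~Perkins.
\newblock On the hard sphere model and sphere packings in high dimensions.
\newblock {\em Forum Math. Sigma}, 7:e1, 2019. arXiv:1707.00476.

\bibitem{KL}
G.~A. Kabatiansky and V.~I. Levenshtein.
\newblock Bounds for packings on the sphere and in space.
\newblock {\em Problemy Pereda\v ci Informacii}, 14:3--25, 1978.

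\bibitem{Klartag}
B.~Klartag.
\newblock Lattice packing of spheres in high dimensions using a stochastically evolving ellipsoid.
\newblock arXiv:2504.05042, 2025.

\bibitem{KLV}
M.~Krivelevich, S.~Litsyn, and A.~Vardy.
\newblock A lower bound on the density of sphere packings via graph theory.
\newblock {\em Int. Math. Res. Not.}, 2004(43):2271--2279, 2004.

\bibitem{LW}
L.~H. Loomis and H.~Whitney.
\newblock An inequality related to the isoperimetric inequality.
\newblock {\em Bull. Amer. Math. Soc.}, 55:961--962, 1949.

\bibitem{Rogers}
C.~A. Rogers.
\newblock Existence theorems in the geometry of numbers.
\newblock {\em Ann. of Math.}, 48:994--1002, 1947.

\bibitem{Venkatesh}
A.~Venkatesh.
\newblock A note on sphere packings in high dimension.
\newblock {\em Int. Math. Res. Not.}, 2013(7):1628--1642, 2013.

\bibitem{XG}
C.~Xie and G.~Ge.
\newblock On the lower bound for packing densities of superballs in high dimensions.
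\newblock arXiv:2206.05719, 2022.

\end{thebibliography}

\end{document}
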